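\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}

\begin{document}
\title{An asymptotically sharp Chv\'atal--Erd\H{o}s theorem for digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a digraph $D$, let $\alpha_2(D)$ be the largest size of a vertex set which spans no $2$-cycle. Jackson and Ordaz conjectured in 1990 that $D$ is Hamiltonian whenever its strong connectivity exceeds $\alpha_2(D)$. We prove this conjecture asymptotically: connectivity $(1+o(1))\alpha_2(D)$ suffices, whatever the order of $D$. The same condition yields a Hamilton cycle which visits up to $\alpha_2(D)^{1/5}$ given vertices in a prescribed order. The best previous bound, due to Ai, Hao and Shi, was $C\alpha_2(D)$ for a large constant $C$.
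\end{abstract}
\maketitle

\section{Introduction}

Two classical conditions force a Hamilton cycle in a graph. Dirac's asks for large minimum degree, while that of Chv\'atal and Erd\H{o}s~\cite{CE} asks that the connectivity be at least the independence number. Directed versions of the first are well understood. For example, K\"uhn, Osthus and Young~\cite{KOY} found the minimum semi-degree which makes a large digraph \emph{$k$-ordered Hamiltonian}, meaning that any $k$ vertices lie on a Hamilton cycle in any prescribed order. The second condition has been much harder to transfer. It applies to very sparse digraphs, and high connectivity by itself does not even guarantee a directed cycle through two given vertices~\cite{Th}.

A digraph $D$ is \emph{$k$-strong} if it has more than $k$ vertices and remains strongly connected after deleting any set of fewer than $k$ vertices. Let $G(D)$ be the graph whose edges are the $2$-cycles of $D$, and let $\alpha_2(D)$ be its independence number. Write $f_2(a)$ for the least $k$ such that every $k$-strong digraph with $\alpha_2(D)\le a$ is Hamiltonian. Jackson~\cite{Ja} proved that $f_2(a)\le 2^a(a+2)!$, and Jackson and Ordaz~\cite{JO} conjectured that
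\[
f_2(a)\le a+1.
\]
In their survey~\cite{KO}, K\"uhn and Osthus asked for a polynomial bound. This was achieved only recently. Ai and Shi~\cite{AS} obtained a quadratic bound and Li and Ning~\cite{LN} a near-linear one. Ai, Hao and Shi~\cite{AHS} then showed that $f_2(a)\le Ca$, where the constant given by their proof exceeds $26000$. We determine $f_2$ asymptotically. A digraph is \emph{Hamiltonian connected} if it has a Hamilton path from $s$ to $t$ for all distinct vertices $s,t$.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is an $a_0$ such that the following holds for all $a\ge a_0$. Every $(1+\eps)a$-strong digraph $D$ with $\alpha_2(D)\le a$ is Hamiltonian connected, and hence Hamiltonian. In particular, $f_2(a)=(1+o(1))a$.
\end{thm}

There is no restriction on the order of $D$. The constant $1$ is best possible, since the complete bipartite digraph with classes of sizes $a-1$ and $a$ shows that $f_2(a)\ge a$. The exact conjecture remains open.

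Theorem~\ref{thm:main} also gives a connectivity counterpart of the results in~\cite{KOY}. A digraph is \emph{Hamiltonian $k$-linked} if, for all distinct $x_1,\dots,x_k,y_1,\dots,y_k$, its vertex set can be partitioned into paths $P_1,\dots,P_k$ with $P_i$ running from $x_i$ to $y_i$.

\begin{cor}\label{cor:linked}
For every $\eps>0$ there is an $a_0$ such that the following holds for all $a\ge a_0$ and $k\le a^{1/5}$. Every $(1+\eps)a$-strong digraph $D$ with $\alpha_2(D)\le a$ is Hamiltonian $k$-linked and $k$-ordered Hamiltonian.
\end{cor}

Here is the strategy. Every vertex set can be covered by at most $a$ paths of $G(D)$, and Menger's theorem provides $a$ disjoint paths joining up their ends. However, these links may need almost all of the available connectivity, so we cannot set aside room for them. They run through the paths which they are meant to join, and covering the remaining vertices afresh changes the ends which have to be linked. We break this circle with Brouwer's fixed point theorem. The cost is about two extra paths for each dimension of the space to which the theorem is applied. So we first attach the possible ends to $o(a)$ `hubs', which lets us describe the required links by $o(a)$ parameters. The hubs also allow us to merge the resulting cycles into one.

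Several ingredients have precedents. The exposure arguments in Lemmas~\ref{lem:delete} and~\ref{lem:cheap} are variants of those in~\cite{LN,AHS}. Making most vertices optional and joining paths in logarithmically many rounds are features of~\cite{LN}, and orienting $G(D)$ compatibly with an acyclic linkage is used in~\cite{AHS}. We extract expanders in the manner of Koml\'os and Szemer\'edi~\cite{KS}. The proof of Lemma~\ref{lem:link} follows ideas of Buci\'c and Montgomery~\cite{BM}, and the absorbers in Lemma~\ref{lem:absorb} are of the kind used by Montgomery~\cite{Mo}.

\section{Notation and tools}

Digraphs have no loops or parallel edges, and their paths and cycles are directed. Throughout, $D$ is a digraph with $\alpha_2(D)\le a$ and $G:=G(D)$. Independence refers to $G$ unless stated otherwise. For $H\subseteq V(D)$ we write $\alpha(H):=\alpha(G[H])$, and $N_H[I]$ denotes the closed neighbourhood of $I$ in $G[H]$.

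We assume that $a$ is sufficiently large, put
\[
L:=\log a
\]
(natural logarithm), and ignore rounding where it is irrelevant. Asymptotic notation refers to $a\to\infty$ and is uniform in $D$. We write $\tO(x)$ for a quantity which is at most $xL^C$, and $\tOm(x)$ for one which is at least $xL^{-C}$, where $C$ is an absolute constant. `Whp' means with probability $1-o(1)$.

A \emph{$q$-random} set contains each element independently with probability $q$. A random set $R$ is \emph{$p$-spread} if $\mathbb P(T\subseteq R)\le p^{|T|}$ for every $T$. If $R$ is $p$-spread and $R'$ is $p'$-spread conditionally on every outcome of $R$, then $R\cup R'$ is $(p+p')$-spread. Chernoff's bound states that a sum $Z$ of independent variables with values in $[0,1]$ satisfies
\begin{equation}\label{eq:chernoff}
\mathbb P(|Z-\mathbb EZ|\ge \xi\,\mathbb EZ)\le 2e^{-\xi^2\mathbb EZ/3}\qquad(0<\xi\le1).
\end{equation}
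McDiarmid's inequality states that a function of $n$ independent variables, each of which affects it by at most $c$, deviates from its mean by $\xi$ or more with probability at most $2e^{-2\xi^2/(nc^2)}$.

We use four further results. The first two are due to Gallai and Milgram~\cite{GM} and to Haxell~\cite{Ha}. The second is stated in a slightly weakened form.

\begin{thm}\label{thm:GM}
Every orientation of a graph with independence number at most $a$ has a vertex partition into at most $a$ directed paths.
\end{thm}

\begin{thm}\label{thm:Haxell}
Let $\mathcal F_1,\dots,\mathcal F_m$ be families of non-empty sets of size at most $\ell$. Suppose that for every non-empty $J\subseteq[m]$ and every set $F$ with $|F|\le2\ell|J|$, some member of $\bigcup_{i\in J}\mathcal F_i$ avoids $F$. Then one can choose pairwise disjoint sets, one from each $\mathcal F_i$.
\end{thm}

The next result is the duality theorem for minimum cost flows with unit vertex capacities, together with the integrality of the primal and dual optima (see~\cite{FF}). An $A$-$B$ path meets $A\cup B$ only in its ends. For a function $c$ on the vertices, $c(P)$ denotes its sum over $V(P)$.

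\begin{thm}\label{thm:cost}
Let $A,B$ be disjoint vertex sets in a digraph, let $c$ be a $\{0,1\}$-valued function on the vertices and let $K\in\mathbb N$. The maximum of $\sum_{P\in\mathcal P}(K-c(P))$ over families $\mathcal P$ of disjoint $A$-$B$ paths equals the minimum of $\sum_vz(v)$ over non-negative integer-valued functions $z$ such that $z(P)+c(P)\ge K$ for every $A$-$B$ path $P$.
\end{thm}

We also need a special case of a theorem of Lo and Patel~\cite[Theorem~1.3]{LP} on robust outexpanders.

\begin{thm}\label{thm:LP}
Let $4(\log^2m/m)^{1/13}<\nu\le\gamma/16<1/16$. Consider a digraph on $m$ vertices in which all in- and outdegrees are at least $\gamma m$. Suppose that for every vertex set $A$ with $\gamma m/16\le|A|\le(1-\gamma/16)m$, at least $|A|+\nu m$ vertices have at least $\nu m$ inneighbours in $A$. Then the digraph is Hamiltonian.
\end{thm}

Finally, we use the dependent rounding of Gandhi, Khuller, Parthasarathy and Srinivasan~\cite{GKPS} in the following form.

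\begin{lemma}\label{lem:round}
For every non-negative circulation $f$ in a loopless network there is a random integral circulation $F$ with $F(e)\in\{\lfloor f(e)\rfloor,\lceil f(e)\rceil\}$ and $\mathbb EF(e)=f(e)$ for all arcs $e$, and with the following property. If $E$ is a set of arcs with a common head or a common tail, $f\le1$ on $E$, and $w_e\in[0,1]$ for $e\in E$, then $Z=\sum_{e\in E}w_eF(e)$ satisfies~\eqref{eq:chernoff}.
\end{lemma}

\begin{proof}
As long as there are arcs with non-integral values, they contain a cycle of the underlying multigraph. Push flow around it, in one of the two directions, until some value becomes integral. Choose the direction at random so that the expected change is zero. In each step at most two arcs of $E$ change, and if two do then they change by opposite amounts. So for every $E'\subseteq E$ the products $\prod_{e\in E'}f(e)$ and $\prod_{e\in E'}(1-f(e))$ are supermartingales. The resulting negative correlation implies~\eqref{eq:chernoff}, see~\cite{GKPS,PS}.
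\end{proof}

\section{Preliminary results}

We first show that reserving a sparse random set costs almost no connectivity, however large $D$ is.

\begin{lemma}\label{lem:delete}
Fix $0<\eta<1$. Let $D$ be $\kappa$-strong, where $a\le\kappa\le3a$, and let $R\subseteq V(D)$ be $(3/L)$-spread. With probability at least $1-e^{-a}$, the digraph $D-R'$ is $(1-\eta)\kappa$-strong for every $R'\subseteq R$.
\end{lemma}

\begin{proof}
Put $p:=3/L$. For each vertex $v$ let $m_v:=\max\{\kappa,d_G(v)\}$, and fix a set of $m_v$ outneighbours and a set of $m_v$ inneighbours. The probability that one of these sets has at least $\eta m_v/2$ vertices in $R$ is at most $2^{m_v+1}p^{\eta m_v/2}\le e^{-3m_v}$. As $\alpha(G)\le a$, at most $a(m+1)$ vertices have $m_v=m$. So with probability at least $1-e^{-2a}$, every vertex has more than $(1-\eta/2)\kappa$ outneighbours and inneighbours outside $R$. It therefore suffices to consider $R'=R$.

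Suppose that $V(D)\setminus R$ has a partition $A,Z,B$ such that $A,B\ne\emptyset$, $|Z|<(1-\eta)\kappa$ and there is no edge from $A$ to $B$. Scan $V(D)$ in a fixed order. On reaching an unlabelled vertex, \emph{query} which of $A,B,Z,R$ contains it. If the answer is $A$ or $B$, give this label to the vertex and to all its neighbours in $G$ which are neither labelled nor queried. The vertices with answer $A$ or $B$ are independent. So if $j$ answers are $R$, there are at most $a+\kappa+j$ queries. The sequence of answers determines the whole scan.

No vertex of $A$ is labelled $B$, and vice versa. Hence both answers occur. Let $x$ and $y$ be the first vertices with answers $A$ and $B$. Consider $\kappa$ internally disjoint $x$-$y$ paths, fixed in advance for this pair. Each contains either a vertex with answer $Z$ or $R$, or an edge from a vertex labelled $A$ to one labelled $B$. Such an edge has an end in $Z\cup R$. So the answers determine a set of at most $2\kappa$ vertices of which at least $\kappa$ lie in $Z\cup R$, and thus at least $\eta\kappa$ lie in $R$. Specifying these, and recalling the $j$ queried vertices in $R$, identifies at least $(j+\eta\kappa)/2$ vertices of $R$. The probability that such a partition exists is therefore at most
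\[
\sum_{j\ge0}4^{a+\kappa+j+1}\,2^{2\kappa}\,p^{(j+\eta\kappa)/2}\le e^{-2a}.\qedhere
\]
\end{proof}

The next lemma provides paths which lie almost entirely inside a sparse random set.

\begin{lemma}\label{lem:cheap}
Let $x,y$ be distinct vertices of an $a$-strong digraph $D$, and let $S\subseteq V(D)$ be $q$-random, where $0<q\le1/L$. With probability at least $1-e^{-a}$ the following holds. For every $Z\subseteq V(D)\setminus\{x,y\}$ with $|Z|\le a/4$, there is an $x$-$y$ path in $D-Z$ with at most $q^{-3}$ inner vertices outside $S$.
\end{lemma}

\begin{proof}
We may assume that $xy$ is not an edge. Fix $a$ internally disjoint $x$-$y$ paths and put $K:=\lceil q^{-3}\rceil$. Every word $\omega\in\{*,0,\dots,K\}^{2a}$ defines the following scan of $V(D)$ in a fixed order. On reaching an unlabelled vertex $v$, query whether $v\in S$. If so, read the next letter of $\omega$, and abort if there is none. If this letter is a number $i$, give label $i$ to all neighbours of $v$ in $G$ which are neither labelled nor queried. If the scan is completed, every vertex is either labelled or queried, but not both. An edge $uv$ between labelled inner vertices of one of the fixed paths is \emph{rising} if $v$ has the larger label.

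Fix $\omega$. If there are more than $aK/100$ queries, then at most $2a$ of the first $aK/100$ have a positive answer. This has probability at most $e^{-a/(100q)}$. Given the scan, the labelled vertices still lie in $S$ independently with probability $q$. So the probability that the rising edges contain a matching of size $aK/6$, but no matching of size more than $a/4$ inside $S$, is also at most $e^{-a/(100q)}$. Since $2(K+2)^{2a}e^{-a/(100q)}\le e^{-a}$, we may assume that neither event occurs for any $\omega$.

Suppose that the assertion fails for $Z$. For $v\notin Z$ let $\pi(v)$ be the least number of vertices outside $S\cup\{x\}$ on an $x$-$v$ path in $D-Z$, truncated at $K$. Then $\pi(x)=0$ and $\pi(y)=K$. Along an edge $uv$ of $D-Z$ the function $\pi$ increases by at most one, and it does not increase if $v\in S$. Choose $\omega$ so that the letter read at $v$ is $*$ if $v\in Z$ and $\pi(v)$ otherwise. The vertices of the second kind are independent, so $2a$ letters suffice. If $v\notin Z$ has label $i$, then $i\le\pi(v)\le i+1$, and $\pi(v)=i$ if $v\in S$. Hence every rising edge inside $S$ meets $Z$, and such edges contain no matching of size more than $a/4$.

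Consider one of the fixed paths which avoids $Z$. Suppose that it has $b$ queried inner vertices and $r$ rising edges. Its labelled inner vertices form at most $b+1$ subpaths, and there are at most $2b+2$ edges outside these subpaths. Along a rising edge the label increases by at most two. Thus $K\le2r+(b+1)+(2b+2)$. Summing over $3a/4$ such paths gives at least $aK/3$ rising edges. They contain a matching of size $aK/6$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linked} from Theorem~\ref{thm:main}]
Assume that $\eps<1$. Let $S_1,\dots,S_{k-1}$ be independent $q$-random sets, where $q:=1/(kL)$. By Lemma~\ref{lem:delete}, whp deleting any subset of their union and $o(a)$ further vertices leaves a $(1+\eps/2)a$-strong digraph. For $i=1,\dots,k-1$, delete $P_1,\dots,P_{i-1}$ and all prescribed vertices other than $x_i,y_i$, and apply Lemma~\ref{lem:cheap} with $S_i$ to obtain $P_i$. Altogether these paths have at most $k(q^{-3}+2)=o(a)$ vertices outside $\bigcup S_i$. So Theorem~\ref{thm:main} gives an $x_k$-$y_k$ path through all the remaining vertices.

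To visit $s_1,\dots,s_k$ in this order, choose distinct outneighbours $s_i'$ of the $s_i$ outside $\{s_1,\dots,s_k\}$ and link $s_i'$ to $s_{i+1}$, with indices modulo $k$.
\end{proof}

We now turn to the structure of $G$. A non-empty set $H$ of at most $a^4$ vertices is a \emph{$d$-tile} if
\begin{enumerate}
\item[(T1)] $|N_H[I]|\ge d|I|$ for every independent set $I\subseteq H$, and
\item[(T2)] for every $A\subseteq H$ with $|A|\le3|H|/4$, there is a matching in $G$ of size at least $|A|/(10L)$ between $A$ and $H\setminus A$.
\end{enumerate}
Note that (T1) implies $|H|\ge d\,\alpha(H)$.

\begin{lemma}\label{lem:tile}
Every non-empty set $W$ of at most $a^4$ vertices contains a $\frac{|W|}{3a}$-tile.
\end{lemma}

\begin{proof}
Choose a non-empty $H\subseteq W$ maximising $\mu:=|H|/\alpha(H)^{1+1/L}$. Then $\mu\ge|W|/(ea)$. If $I\subseteq H$ is independent, then $\alpha(H\setminus N_H[I])\le\alpha(H)-|I|$. So $|H\setminus N_H[I]|\le\mu(\alpha(H)-|I|)\alpha(H)^{1/L}$, which gives (T1).

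Let $A',B'\subseteq H$ be disjoint sets with no edge of $G$ between them and $|A'|\le|B'|$. Then $\alpha(A')+\alpha(B')\le\alpha(H)$. With $\theta:=1/(1+1/L)$, the choice of $H$ gives
\[
1\ge\Big(\frac{|A'|}{|H|}\Big)^\theta+\Big(\frac{|B'|}{|H|}\Big)^\theta\ge2^{1-\theta}\frac{|A'|}{|H|}+\frac{|B'|}{|H|}.
\]
Hence $|H\setminus(A'\cup B')|\ge|A'|/(2L)$. So if $|A|\le3|H|/4$ and $Z$ covers the edges between $A$ and $H\setminus A$, then $|Z|\ge(|A|/3-|Z|)/(2L)$. Now (T2) follows from K\"onig's theorem.
\end{proof}

Let $H$ be a $d$-tile. A set $S\subseteq H$ is \emph{$q$-typical} if the following hold for every non-empty independent $I\subseteq H$, where $N:=N_H[I]$.
\begin{itemize}
\item $0.9q|N|\le|S\cap N|\le1.1q|N|$.
\item If $|N|\le3|H|/4$, then $G$ has a matching of size at least $q^2|N|/(20L)$ between $S\cap N$ and $S\setminus N$.
\end{itemize}
Taking $I$ maximal shows that $0.9q|H|\le|S|\le1.1q|H|$. If $q^2d\ge L^3$, then a $q$-random subset of $H$ fails to be $q$-typical with probability at most $\sum_{i\ge1}4a^{4i}e^{-iL^2/300}\le a^{-2}$, by (T1), (T2) and~\eqref{eq:chernoff}.

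A set $X\subseteq H$ is \emph{$\sigma$-sparse} if every $X'\subseteq X$ contains an independent set $I$ with $|N_H[I]|\ge|X'|/\sigma$. Independent sets are $(1/d)$-sparse. A $q$-typical set is $1.1q$-sparse, as one sees by taking $I$ maximal in $X'$. A union of $j$ sets which are $\sigma$-sparse is $j\sigma$-sparse.

\begin{lemma}\label{lem:link}
Let $S$ be a $q$-typical subset of a tile $H$. Then $G[S]$ is connected. Moreover, let $X\subseteq H\setminus S$ be $(q^3/L^6)$-sparse, and consider a family of pairs of distinct vertices of $X$ in which every vertex occurs at most twice. Then these pairs can be joined by paths of $G$ whose interiors are disjoint subsets of $S$.
\end{lemma}

\begin{proof}
Fix $F\subseteq S$ and measure distances in $G[S\setminus F]$. Let $A\subseteq S\setminus F$ be non-empty with $|A|\ge44L|F|/q$. Take a maximal independent subset $I$ of $A$ and put $N:=N_H[I]$. Then $A\subseteq N$, so $|N|\ge|A|/(1.1q)$. If $|N|>3|H|/4$, then at least $0.6|S|-|F|>|S|/2$ vertices lie within distance one of $A$. Otherwise at least $q^2|N|/(20L)-|F|\ge q|A|/(44L)$ vertices outside $A$ lie within distance two of $A$. Iterating shows that
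\begin{equation}\label{eq:grow}
\text{more than $|S|/2$ vertices lie within distance $O(L^2/q)$ of $A$.}
\end{equation}
Taking $F=\emptyset$ and $|A|=1$ shows that $G[S]$ is connected.

Put $\ell:=L^4/q$. By Theorem~\ref{thm:Haxell}, it suffices to show that among any $j\ge1$ of the pairs, and for any $F\subseteq S$ with $|F|\le2\ell j$, some pair is joined by a path with between $1$ and $\ell$ inner vertices, all in $S\setminus F$. For $X'\subseteq X$ let $B_r(X')$ be the set of vertices within distance $r$ of $N_G(X')\cap(S\setminus F)$. If there is no such pair, then each of the $j$ pairs contains a vertex $x$ with $|B_{\ell/3}(\{x\})|\le|S|/2$. Let $X'$ be the set of these vertices. Then $|X'|\ge j/2$, and so
\[
|B_0(X')|\ge0.45jL^6/q^2-|F|\ge4\cdot44L|F|/q.
\]
By~\eqref{eq:grow}, $|B_r(X')|>|S|/2$ for some $r=O(L^2/q)$. Split $X'$ into two almost equal parts. One of them has a ball of radius $r$ with more than $|S|/4\ge44L|F|/q$ vertices, so~\eqref{eq:grow} applies again. After $O(L)$ such steps we obtain a single vertex $x\in X'$ with $|B_{r'}(\{x\})|>|S|/2$ for some $r'=O(L^3/q)$. This is a contradiction.
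\end{proof}

Our last preliminary result makes most vertices of a tile optional.

\begin{lemma}\label{lem:absorb}
Every $L^{200}$-tile $H$ has a $(4/L^2)$-spread random subset $R_H$ which always has the following property. There are distinct $u,v\in R_H$ such that $G[W]$ has a Hamilton $u$-$v$ path whenever $R_H\subseteq W\subseteq H$.
\end{lemma}

\begin{proof}
Put each vertex independently into at most one of $S_0,S_1,S_2,S_3$, with probabilities $L^{-48},L^{-46},L^{-13},L^{-2}$. Condition on all four sets being typical, which has probability at least $1/2$. Their union $R_H$ is then $(4/L^2)$-spread.

Every set $U\subseteq H$ with $|U|>4\alpha(H)$ contains an odd cycle of length at most $2\log_2|H|+1$. Otherwise, take a vertex of $U$ and the least $i$ for which its balls in $G[U]$ satisfy $|B_{i+1}|\le2|B_i|$. Then $i\le\log_2|H|$, so $B_i$ is bipartite. Keeping its larger colour class, deleting $B_{i+1}$ and repeating gives an independent set of size at least $|U|/4$, which is impossible.

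As $\alpha(H)\le L^{-200}|H|$, we can thus greedily choose disjoint odd cycles in $S_1$, one for each $z\in S_0$, and a vertex $v\in S_1$ outside them. By Lemma~\ref{lem:link} we can join each $z$ to two vertices of its cycle through $S_2$. Using the arc of the right parity, we obtain disjoint odd cycles $zc_1\dots c_{2k}$, one for each $z\in S_0$, where $k$ depends on $z$.

Apply Lemma~\ref{lem:link} with $S_3$ to join $c_i$ to $c_{2k+2-i}$ for $2\le i\le k$ in each cycle, and to join the vertex $c_{k+1}$ of each cycle but the last to the vertex $c_1$ of the next. The joining paths within one cycle form a $c_1$-$c_{k+1}$ path together with the edges $c_1c_2,c_3c_4,\dots,c_{2k-1}c_{2k}$. They also form such a path together with $c_1zc_{2k}$ and $c_2c_3,\dots,c_{2k-2}c_{2k-1}$. The two vertex sets differ only in $z$. So we obtain a $u$-$w$ path $P$ containing $S_0$ such that for every $T\subseteq S_0$ there is a $u$-$w$ path with vertex set $V(P)\setminus T$.

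Given $W$, partition $W\setminus(V(P)\cup\{v\})$ into as few paths of $G$ as possible. Their first vertices are independent, and so are their last vertices. Together with $v$ and $w$, these form a $4L^{-200}$-sparse set. By Lemma~\ref{lem:link} we can join $w$, these paths and $v$ into a single $w$-$v$ path, using some set $T\subseteq S_0$. Preceding it by the $u$-$w$ path on $V(P)\setminus T$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We may assume that $\eps<1$. Put $\kappa:=(1+\eps)a$, $\eta:=\eps/100$ and
\[
\delta:=L^{-20},\qquad\ell:=L^{24},\qquad\Lambda:=L^{245},\qquad q:=L^{-246},\qquad\lambda:=L^{-290}.
\]
Let $s,t$ be distinct vertices. Our paths and cycles may contain \emph{virtual edges}, which need not be edges of $D$. We aim for a Hamilton cycle whose only virtual edge is $ts$.

We will successively choose random sets $R_1,R_2,R_3$ and $O(L)$ further random sets. Conditionally on the earlier choices, $R_1$ will be $(4/L^2)$-spread, $R_2$ and $R_3$ will be $(1/L)$-spread, and the others will be $L^{-3}$-random. By Lemma~\ref{lem:delete}, whp the following holds at all times.
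\begin{enumerate}
\item[(C)] Deleting from $D$ any subset of the union of the random sets chosen so far, together with $o(a)$ further vertices, leaves a $(1-2\eta)\kappa$-strong digraph.
\end{enumerate}
We assume (C) and all other events which are shown to hold whp. (Formally, if one of them fails, we stop and let the later random sets be empty.)

\medskip\noindent\textbf{Step 1.} \emph{Reducing to $\tO(a)$ terminals.}\smallskip

Apply Lemma~\ref{lem:tile} repeatedly to sets of size $3aL^{200}$. This partitions $V(D)\setminus\{s,t\}$ into $L^{200}$-tiles and a set $V_0$ with $|V_0|\le3aL^{200}$. Apply Lemma~\ref{lem:absorb} independently to each tile, and let $R_1$ be the union of the sets $R_H$.

Regard the pair $u,v$ of each tile as an undirected path of length one. As long as two of these paths have ends which are adjacent in $G$, join them. Call the resulting paths \emph{chains}. Direct each chain $x$, and write $x^-$ and $x^+$ for its first and last vertex. The vertices $x^+$ are independent, so there are at most $a$ chains. A \emph{terminal} is a chain or a vertex $x\in V_0$. In the latter case we put $x^-:=x^+:=x$. There are at most $4aL^{200}$ terminals.

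We represent each chain by the virtual edge $x^-x^+$. It suffices to find a cycle with the following property.
\begin{enumerate}
\item[($*$)] It contains $V_0$, its virtual edges are precisely $ts$ and those of all the chains, and it meets $R_1$ only in the ends of the chains.
\end{enumerate}
Indeed, in each tile $H$ Lemma~\ref{lem:absorb} gives a $u$-$v$ path on $R_H$ together with the unused vertices of $H$. These paths turn the chains into paths of $D$ which cover all the missing vertices.

\medskip\noindent\textbf{Step 2.} \emph{Exploring from the terminals.}\smallskip

Each terminal $x$ has two \emph{tasks}, the \emph{out-task} $(x,+)$ and the \emph{in-task} $(x,-)$. Whatever we define for out-tasks is defined for in-tasks by reversing all edges of $D$ and exchanging $x^+$ and $x^-$.

Let $D_1:=D-(R_1\cup\{s,t\})$, and fix a set $Q$ of $(1-2\eta)\kappa$ vertices of $D_1$. By (C), each out-task $(x,+)$ has a \emph{fan} of $(1-3\eta)\kappa$ paths from $x^+$ to $Q\setminus\{x^+\}$ which, apart from $x^+$, are disjoint and lie in $D_1$. Choose these paths as short as possible. Then they have no chords in $G$, so each has at most $2a$ vertices. Hence the set $U$ of vertices of $D_1$ lying in the fan of some task has size at most $a^4$.

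Apply Lemma~\ref{lem:tile} repeatedly to the whole uncovered part of $U\setminus(V_0\cup Q)$, as long as this part has at least $3aL^{500}$ vertices. We obtain disjoint $L^{500}$-tiles, which we call \emph{cells}. Each takes at least a $1/(3a)$ fraction of what remains, so there are at most $13aL$ cells. Let $Y$ initially consist of the $\tO(a)$ vertices of $U$ outside the cells.

We treat the tasks one at a time. For each we build a \emph{list} of cells in stages, starting with the empty list. Suppose that the list of $(x,+)$ is currently $H_1,\dots,H_i$. On each path of its fan take the first edge leaving $\{x^+\}\cup H_1\cup\dots\cup H_i$. These edges are the \emph{exits} at this stage. The end of an exit in this set is its \emph{inner end} and the other is its \emph{outer end}. The exits are disjoint, except that they may share $x^+$. An exit is \emph{fresh} if its outer end is not in $Y$ at the start of the stage. Add to $Y$ every vertex which has now been the outer end of $\lambda\kappa$ fresh exits, counted over all tasks and stages so far. Then stop if
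\begin{enumerate}
\item[(a)] fewer than $\eta\kappa$ exits are fresh, or
\item[(b)] $i=\ell$, or
\item[(c)] no cell contains the outer ends of $\kappa/\ell$ fresh exits.
\end{enumerate}
Otherwise append a cell containing the outer ends of $\kappa/\ell$ fresh exits, and begin the next stage.

There are $\tO(a)$ stages in total, so at the end we still have $|Y|=\tO(a)$. Every vertex is the outer end of at most $\lambda\kappa$ fresh exits in total.

\begin{claim}\label{cl:centres}
There is a set of at most $\delta a$ cells, called \emph{centres}, such that every other cell occurs in at most $\Lambda$ lists and every task satisfies one of the following.
\begin{enumerate}
\item[(i)] At some stage its list contains no centre, and at least $\kappa/\ell$ fresh exits have their outer ends in centres.
\item[(ii)] At its last stage its list contains no centre, and at least $(1-4\eta)\kappa$ exits have their outer ends in $Y$.
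\end{enumerate}
\end{claim}

\begin{proof}
Take all cells occurring in more than $\Lambda$ lists. There are at most $8aL^{200}\ell/\Lambda=o(\delta a)$ of them. Also take each cell independently with probability $L^{-22}$. Whp this adds $o(\delta a)$ cells and meets every list of length $\ell$. Consider a task which stopped with (c) but not (a). By~\eqref{eq:chernoff}, with probability at least $1-2e^{-\eta L^2/12}$, at least $\eta\kappa L^{-22}/2\ge\kappa/\ell$ of its last fresh exits have their outer ends in centres. Fix a choice for which all these events hold.

If a list contains a centre, then (i) holds at the stage in which its first centre was appended. Otherwise (b) did not occur. Then (a) gives (ii), and (c) without (a) gives (i).
\end{proof}

A task is \emph{light} if it satisfies (i), and \emph{heavy} otherwise. From now on, the list and the exits of a task are those at the stage given by Claim~\ref{cl:centres}.

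\medskip\noindent\textbf{Step 3.} \emph{Constructing the heavy hubs.}\smallskip

A \emph{hub} $j$ will have a sign, a set $X_j$ of tasks of this sign, and a set $Y_j$ of vertices. We speak of \emph{out-hubs} and \emph{in-hubs}. Let $\Gamma^+$ be the bipartite graph joining each heavy out-task to the outer ends of its exits which lie in $Y$. Define $\Gamma^-$ in the same way for in-tasks.

We first discard a few terminals. Put $\theta:=\delta\eta a/(2|Y|)=\tOm(1)$. Call $y\in Y$ \emph{popular} in $\Gamma^\pm$ if its current degree there is at least $\theta a$. As long as some task has at least $\eta\kappa$ unpopular neighbours, declare its terminal \emph{exceptional} and delete both tasks of this terminal. Once a vertex is unpopular, it is counted by fewer than $\theta a$ such tasks of the given sign. So there are at most $2|Y|\theta a/(\eta\kappa)\le\delta a$ exceptional terminals.

Now fix a sign. Suppose that at least $\eta\kappa$ vertices of $Y$ are popular, are not exceptional terminals, and do not yet belong to a hub of this sign. Together with the remaining tasks they span a bipartite graph with $\tO(a)$ vertices and $\tOm(a^2)$ edges. Choose a subgraph $\Gamma_j^0$, with $n_j$ vertices say, which maximises $\mu:=e(\Gamma_j^0)/n_j^{1+1/L}$. Then $\mu=\tOm(a)$. Every set of $i\le n_j/2$ vertices of $\Gamma_j^0$ sends at least
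\begin{equation}\label{eq:edgeexp}
\mu\big(n_j^{1+1/L}-i^{1+1/L}-(n_j-i)^{1+1/L}\big)\ge\mu i(2^{1/L}-1)=\tOm(a)\,i
\end{equation}
edges to the rest of $\Gamma_j^0$. In particular $\Gamma_j^0$ has minimum degree $\tOm(a)$. Let $Y_j$ be its vertex class in $Y$, and repeat. As $|Y_j|=\tOm(a)$, this produces $\tO(1)$ \emph{heavy hubs}.

Choose $g_0=\tOm(a)$ so that $g_0$ is at most the minimum degree of every $\Gamma_j^0$, and $g_0$ times the number of heavy hubs is at most $\eta\kappa/2$. Let $X_j$ consist of all remaining heavy tasks of the sign of $j$ with at least $g_0$ neighbours in $Y_j$. Let $\Gamma_j\supseteq\Gamma_j^0$ be the subgraph of $\Gamma^\pm$ induced by $X_j\cup Y_j$. A task may lie in several sets $X_j$, but the sets $Y_j$ of one sign are disjoint. These graphs have two properties.
\begin{enumerate}
\item[(H1)] Every remaining heavy task lies in at least $(1-7\eta)\kappa$ edges of $\bigcup_j\Gamma_j$.
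\item[(H2)] For each vertex $v$ of $\Gamma_j$ there is an ordering of $V(\Gamma_j)$ which starts with the neighbourhood $N(v)$, and in which every vertex outside $N(v)$ has $\tOm(a)$ earlier neighbours.
\end{enumerate}
For (H1), of the at least $(1-4\eta)\kappa$ neighbours of a task we lose at most $\eta\kappa$ unpopular ones, $\delta a$ exceptional ones, $\eta\kappa$ others outside the hubs, and $\eta\kappa/2$ in hubs which do not contain the task. For (H2), note that $N(v)$ contains $\tOm(a)$ vertices of $\Gamma_j^0$. By~\eqref{eq:edgeexp} we can add the other vertices of $\Gamma_j^0$ one at a time. We then add the rest of $X_j$.

Fix these orderings, and call the sets of earlier neighbours in (H2) \emph{test sets}.

\medskip\noindent\textbf{Step 4.} \emph{Reserving routes to the hubs, and constructing the light hubs.}\smallskip

We assign each vertex of each cell independently to at most one \emph{class}. A cell which is not a centre has one \emph{private class} for each task whose list contains it, and each of these is chosen with probability $q$. A centre $H$ has three classes $A_H,B_H,S_H$, chosen with probabilities $L^{-10}$, $10L^{-10}$ and $1/(2L)$. Let $R_2$ be the union of all classes. It is $(1/L)$-spread since $q\Lambda=1/L$, and it avoids $R_1\cup V_0$. Whp all classes are typical. By Lemma~\ref{lem:link} each of them then induces a connected subgraph of $G$.

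An exit of $(x,+)$ is \emph{open} if its inner end is $x^+$ or lies in a private class of this task. The exits of one task are open independently, each with probability at least $q$. Whp the following holds, and likewise for in-tasks.
\begin{enumerate}
\item[(P)] For every open exit of $(x,+)$, there is a path in $D$ from $x^+$ to its outer end whose inner vertices all lie in private classes of $(x,+)$.
\end{enumerate}
Indeed, when a cell was appended to the list, it contained the outer ends of $\kappa/\ell$ exits of that stage. Whp one of these edges has both ends in the union of $\{x^+\}$ and the private classes of the task. So (P) follows by induction along the list.

Whp every light task has at least $qL^{-10}\kappa/(2\ell)\ge\lambda\kappa$ open fresh exits whose outer ends lie in $\bigcup_HA_H$. Each vertex is the outer end of at most $\lambda\kappa$ fresh exits. So by Hall's theorem we can select one of these exits for each light task so that the selected outer ends are distinct. We call them \emph{arrival vertices}.

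Each centre $H$ gives two \emph{light hubs}, one of each sign. For such a hub $j$, let $X_j$ be the set of light tasks of its sign whose arrival vertex lies in $H$. As $|B_H|\ge8|A_H|$, we can give each of the two hubs a set $Y_j\subseteq B_H$ of $2|A_H|$ \emph{ports} and two \emph{spare vertices} in $B_H$, all these vertices being distinct.

The edges of the graphs $\Gamma_j$ correspond to exits, so we may call them open or not. For every vertex of $\Gamma_j$, declare the set of vertices joined to it by open edges to be a further test set. There are at most $a^3$ test sets in total. Whp the following hold.
\begin{enumerate}
\item[(H3)] Every test set has $\tOm(a)$ elements which are not vertices of $R_2$, and every heavy task has $o(a)$ neighbours in $R_2$.
\item[(H4)] For every heavy hub $j$ and all $A\subseteq X_j$, $B\subseteq Y_j$, at least $q\,e_{\Gamma_j}(A,B)-a^{7/4}$ edges between $A$ and $B$ are open.
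\end{enumerate}
To see this, note that the class of a vertex affects the openness of at most $\Lambda$ edges. There are $\tO(a^2)$ inner ends, so by McDiarmid's inequality a given pair $A,B$ violates (H4) with probability at most $e^{-\tOm(a^{3/2})}$. There are only $2^{\tO(a)}$ such pairs. The same inequality applies to the number of open edges at a vertex of $Y_j$, which depends on $\tO(a)$ inner ends. The other assertions of (H3) follow from~\eqref{eq:chernoff}.

\medskip\noindent\textbf{Step 5.} \emph{A cycle through all the hubs.}\smallskip

Let $R_3\subseteq V(D)$ be $(1/L)$-random. We start with the following disjoint paths:
\begin{itemize}
\item the virtual edge $ts$;
\item each exceptional terminal, as a vertex or as the virtual edge of a chain;
\item for each light hub, a virtual edge between its two spare vertices;
\item for each heavy out-hub $j$, a terminal $x$ with $(x,+)\in X_j$ followed by a virtual edge $x^+y$ with $y\in Y_j\setminus R_2$, and symmetrically for each heavy in-hub.
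\end{itemize}
The $\tO(1)$ paths of the last kind can be chosen greedily. The new virtual edge in each of the last two items \emph{belongs} to the hub concerned. There are at most $4\delta a$ paths. We join them in rounds, by paths of $D$ whose interiors avoid $R_1\cup R_2\cup R_3$.

Suppose that there are currently $m\ge2$ paths, with $o(a)$ vertices outside the random sets chosen so far. Let $A$ consist of the last vertices of $\lfloor m/2\rfloor$ of them, and $B$ of the first vertices of $\lfloor m/2\rfloor$ others. Obtain $D'$ from $D$ by deleting $R_1\cup R_2\cup R_3$ and the current paths, except for $A\cup B$. By (C), $D'$ is $a$-strong. Choose a new $L^{-3}$-random set $S$. With probability at least $1-a^2e^{-a}$, the conclusion of Lemma~\ref{lem:cheap} holds in $D'$ for all $x\in A$ and $y\in B$.

Let $c$ be the indicator function of $V(D')\setminus(S\cup A\cup B)$, and put $K:=4L^9$. We claim that the optimum in Theorem~\ref{thm:cost} is at least $K|A|/4$. Otherwise an optimal function $z$ satisfies $z(x)+z(y)<K/4$ for some $x\in A$ and $y\in B$. Let $Z$ consist of all vertices other than $x,y$ which lie in $A\cup B$ or in the support of $z$. Then $|Z|\le(K+2)|A|\le a/4$. So there is an $x$-$y$ path $P$ avoiding $Z$ with $c(P)\le K/4$. This contradicts $z(P)+c(P)\ge K$.

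Hence there are at least $|A|/4\ge m/12$ disjoint $A$-$B$ paths $P$ with $c(P)\le K$, and we add them. Over all rounds we add at most $4\delta aK=o(a)$ vertices outside the random sets, as required. After $O(L)$ rounds a single path remains. One more application of Lemma~\ref{lem:cheap} closes it into a cycle $C_0$.

A terminal and its tasks \emph{survive} if the terminal does not lie on $C_0$. A vertex of $Y$ survives if it lies outside $V(C_0)\cup R_2$. Note that $C_0$ meets $R_1\cup R_3$ only in the initial paths, and that these account for only $\tO(1)$ vertices of each $\Gamma_j$. By (H3) and~\eqref{eq:chernoff}, applied to $R_3$, whp
\begin{enumerate}
\item[(H5)] every test set contains $\tOm(a)$ survivors.
\end{enumerate}
Whp each heavy task has only $o(a)$ neighbours in the union of the sets $S$, and hence only $o(a)$ on $C_0$. Put $\kappa':=(1+0.8\eps)a\le(1-8\eta)\kappa$. Then (H1) and (H3) give the following.
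\begin{enumerate}
\item[(H6)] Every surviving heavy task has at least $\kappa'$ surviving neighbours in $\bigcup_j\Gamma_j$.
\end{enumerate}
We now fix all the random choices made so far. Let $M$ be the set of surviving terminals. Let $W$ consist of all ports and all vertices outside $R_1\cup R_2\cup V(C_0)$. Then $M\cap V_0\subseteq W$, and $D[W]$ is $\kappa'$-strong by (C).

\medskip\noindent\textbf{Step 6.} \emph{The fixed point.}\smallskip

For each surviving task $\tau$ we define a probability distribution $P(\tau,\cdot)$ on $W$. If $\tau$ is light, it is uniform on the ports of its hub. If $\tau$ is heavy, it is uniform on the neighbours in (H6). For $\tau\in X_j$ let $p_{\tau j}:=\sum_{y\in Y_j}P(\tau,y)$. These numbers sum to one over the hubs containing $\tau$. Put
\[
b:=(1+\eps/2)a,\qquad c:=b/\kappa',\qquad\beta:=\eps L^{-200}/40.
\]
Then $1/2\le c\le1-\beta$ and $\beta|M|\le\eps a/10$.

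A \emph{demand} is a vector $d$, indexed by the surviving tasks and with entries in $[\beta,1]$, whose sums over the out-tasks and over the in-tasks are equal and at most $b$. The demands form a non-empty polytope $\mathcal D$. For $y\in W$ let
\[
e_d^+(y):=\sum_{\text{out-tasks }\tau}d_\tau P(\tau,y),
\]
and define $e_d^-(y)$ using the in-tasks. Both numbers are at most $1/2$ if $y$ is a port, and at most $b/\kappa'=c$ otherwise. A \emph{$d$-flow} is a non-negative function $f$ on the edges of $D[W]$ such that for every $v\in W$,
\[
e_d^+(v)+\sum_uf(uv)=e_d^-(v)+\sum_uf(vu)\le c.
\]
We denote this common value by $f(v)$, and put $f(x):=0$ for chains $x$.

Every demand $d$ has a $d$-flow. By the max-flow min-cut theorem it suffices to check that $c|Z|+e_d^+(B)+e_d^-(A)\ge e_d^+(W)$ for every partition $A,Z,B$ of $W$ with no edge from $A$ to $B$. If $A$ or $B$ is empty, this follows from $e_d^\pm\le c$ and $e_d^+(W)=e_d^-(W)$. Otherwise $c|Z|\ge c\kappa'=b$.

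Let $G^*$ be the graph on $M$ in which $x,y$ are adjacent if $x^+y^+\in E(G)$. It has independence number at most $a$, and no two chains are adjacent in it. A \emph{cover for $f$} is an assignment of non-negative weights to directed paths in $G^*$, possibly trivial, such that no path enters a chain and the paths through each $x\in M$ have total weight $1-f(x)$. An edge $xy$ of such a path corresponds to the edge $x^+y^-$ of $D$. The \emph{demand of the cover} assigns to $(x,+)$ the weight of the paths ending at $x$, and to $(x,-)$ the weight of those starting at $x$.

We would like the demand of the cover to be the demand served by $f$. It will be enough that they agree in the following sense. Let $\Pi$ be the linear map which records
\begin{itemize}
\item for every hub $j$, the sum of $d_\tau p_{\tau j}$ over the surviving $\tau\in X_j$, and
\item for every heavy hub $j$, the projection of the restriction of $d$ to $X_j$ onto the first $\sqrt a$ left singular vectors of the matrix $P_j:=(P(\tau,y))$, indexed by the survivors in $X_j$ and $Y_j$.
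\end{itemize}
The polytope $\mathcal K:=\Pi\mathcal D$ has dimension $r\le2\delta a+\tO(\sqrt a)\le3\delta a$. The squares of the entries of $P_j$ sum to at most $|M|/\kappa'=\tO(1)$. So all its singular values after the first $\sqrt a$ are $\tO(a^{-1/4})$. Since $\|d-d'\|_2$ and $\sqrt{|Y|}$ are $\tO(\sqrt a)$, any two demands with $\Pi d=\Pi d'$ satisfy
\begin{equation}\label{eq:lowrank}
\sum_{\text{surviving }y\in Y_j}|e_d^\pm(y)-e_{d'}^\pm(y)|=\tO(a^{3/4})
\end{equation}
for every heavy hub $j$, where the sign is that of $j$.

\begin{claim}\label{cl:fixed}
There are $d,d'\in\mathcal D$ with $\Pi d=\Pi d'$, a $d$-flow $f$, a cover for $f$ with demand $d'$, and a function $h\colon W\to\mathbb R$ with the following properties. The function $h$ strictly increases along every edge inside $W$ used by the cover. The edges along which $h$ does not strictly increase have total $f$-value at most $1/10$.
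\end{claim}

\begin{proof}
The pairs $(d,f)$ in which $d\in\mathcal D$ and $f$ is a $d$-flow form a polytope which projects onto $\mathcal K$. For $z\in\mathcal K$ let $(d_z,f_z)$ be the point of least Euclidean norm in the fibre over $z$. The fibres of a linear projection of a polytope vary continuously in the Hausdorff metric, so $(d_z,f_z)$ is continuous in $z$. The support of $f_z$ is acyclic, since otherwise we could decrease $f_z$ around a cycle.

We first choose an ordering of $W$ which follows $f_z$ and varies continuously. Put $n:=|W|$, $\vartheta:=1/(10n^2)$ and $\varphi(\xi):=\min\{1,(n+1)\xi/\vartheta-n\}$. Give each edge $e$ of $D[W]$ the length $\varphi(f_z(e))$. Every cycle contains an edge of length $-n$, and so has negative length. Hence the maximum length $h_z^0(v)$ of a walk ending at $v$ is attained by a path, and is continuous in $z$. If $f_z(uv)\ge\vartheta$, then $h_z^0(v)\ge h_z^0(u)+1$.

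Next we ensure that there are few ties. Triangulate $\mathcal K$ finely, and approximate $z\mapsto h_z^0$ to within $1/10$ in every coordinate by a map $z\mapsto h_z$ which is affine on each simplex. Choose its values at the vertices of the triangulation to have algebraically independent coordinates. A simplex has at most $r+1$ vertices, so no point $z$ satisfies $r+1$ linearly independent equations of the form $h_z(u)=h_z(v)$. Thus for every $z$ at most $2r$ vertices share their value with another vertex. By compactness there is a $\zeta\in(0,1/10)$ such that, for every $z$, at most $2r$ vertices $v$ satisfy $|h_z(u)-h_z(v)|<\zeta$ for some $u\ne v$. Call these vertices \emph{tied at $z$}.

We now define a cover for $f_z$. Give each tied terminal $x$ weight $1-f_z(x)$ as a trivial path, and give each other terminal weight $\beta$ as a trivial path. Orient the edges of $G^*$ between untied terminals away from the chains, and otherwise in the direction of increasing $h_z$. For each $\xi\in(0,1)$ use Theorem~\ref{thm:GM} to partition the untied terminals with $1-\beta-f_z(x)>\xi$ into at most $a$ directed paths. Only finitely many sets of terminals occur, and we use one partition for each. Integrating over $\xi$ completes the cover. Its total weight is at most $a+2r+\beta|M|\le b$. So its demand $d_z'$ lies in $\mathcal D$.

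Take a second triangulation of $\mathcal K$, so fine that each coordinate of $h_z$ varies by less than $\zeta/2$ on each simplex. Map every vertex $z$ of this triangulation to $\Pi d_z'\in\mathcal K$, and extend the map affinely to the simplices. By Brouwer's theorem there is a fixed point $z=\sum_i\mu_iz_i$, written as a convex combination of the vertices of one simplex. Average the demands $d_{z_i}$, the flows $f_{z_i}$ and their covers with the weights $\mu_i$. This gives a demand $d$, a $d$-flow $f$, and a cover for $f$ with demand $d'=\sum_i\mu_id_{z_i}'$. Moreover $\Pi d=z=\Pi d'$.

Put $h:=h_z$. Along an edge inside $W$ used by the cover at $z_i$, the function $h_{z_i}$ increases by at least $\zeta$. Along an edge $e$ with $f_{z_i}(e)\ge\vartheta$, it increases by at least $0.8$. In both cases $h$ strictly increases too. So every edge along which $h$ does not strictly increase has $f$-value less than $\vartheta$, and the claim follows.
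\end{proof}

\medskip\noindent\textbf{Step 7.} \emph{Rounding.}\smallskip

We turn Claim~\ref{cl:fixed} into a circulation. The network has two nodes $v_{\rm in},v_{\rm out}$ for each $v\in W\cup M$, and two nodes $j_{\rm in},j_{\rm out}$ for each hub $j$. Its arcs are as follows, where only surviving tasks are used and, in heavy hubs, only surviving vertices.
\begin{itemize}
\item The arc $v_{\rm in}v_{\rm out}$ has value $1$ if $v\in M$, and $f(v)$ otherwise.
\item The arc $u_{\rm out}v_{\rm in}$ carries $f(uv)$ plus the weight of the paths of the cover which use $uv$.
\item For an out-hub $j$, the arc $x_{\rm out}j_{\rm in}$ has value $d_\tau'p_{\tau j}$ for each $\tau=(x,+)\in X_j$, and $j_{\rm out}y_{\rm in}$ has value $e_d^+(y)$ for each $y\in Y_j$.
\item For an in-hub $j$, the arc $y_{\rm out}j_{\rm in}$ has value $e_d^-(y)$ for each $y\in Y_j$, and $j_{\rm out}x_{\rm in}$ has value $d_\tau'p_{\tau j}$ for each $\tau=(x,-)\in X_j$.
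\end{itemize}
Since $\Pi d=\Pi d'$, the total value entering $j_{\rm in}$ equals that leaving $j_{\rm out}$. We give this value to an arc $j_{\rm in}j_{\rm out}$. The result is a circulation, and we apply Lemma~\ref{lem:round} to it.

With probability at least $9/10$, $h$ strictly increases along every edge inside $W$ which is rounded to $1$. No edge enters a chain, so the edges rounded to $1$ then contain no cycle. We thus obtain a family $\mathcal P$ of disjoint paths which avoid $C_0$ and cover $M$, with the chains appearing as virtual edges. The last vertex of each path is assigned to a hub as an \emph{input}, and its first vertex is assigned to a hub as an \emph{output}. Each hub has equally many inputs and outputs. We also count the tail and head of the virtual edge of $C_0$ belonging to a hub as an input and an output of that hub.

For a heavy hub $j$, the inputs and outputs correspond to a set $X'\subseteq X_j$ of tasks and a set $Y'\subseteq Y_j$ of vertices. The tasks give the inputs of an out-hub and the outputs of an in-hub. We call a pair of an input and an output \emph{open} if it corresponds to an open edge of $\Gamma_j$.

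\begin{claim}\label{cl:hub}
Whp every heavy hub has the following property. Let $Q_1,\dots,Q_m$ be any disjoint paths whose first vertices are precisely its outputs and whose last vertices are precisely its inputs. Then these paths can be joined into a single cycle by virtual edges which form open pairs.
\end{claim}

\begin{proof}
By symmetry we may assume that $j$ is an out-hub. Put $T:=X'\cup Y'$. By (H5) every vertex of $\Gamma_j$ has $\tOm(a)$ surviving neighbours. As all entries of $d$ and $d'$ are at least $\beta$, it follows that $d_\tau'p_{\tau j}=\tOm(1)$ and $e_d^+(y)=\tOm(1)$ for all survivors $\tau\in X_j$ and $y\in Y_j$. These numbers are the probabilities that $\tau\in X'$ and that $y\in Y'$. Each test set lies in one vertex class of $\Gamma_j$. So by (H5) and Lemma~\ref{lem:round} there is a $g=\tOm(a)$ such that whp every test set of $\Gamma_j$ has at least $g$ elements in $T$. In particular $g\le m=\tO(a)$.

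Put $k:=g/64$. We first show that
\begin{equation}\label{eq:cut}
e_{\Gamma_j}(T_1,T_2)\ge k^2\quad\text{for every partition $T_1,T_2$ of $T$ with }|T_1|,|T_2|\ge2k.
\end{equation}
This is clear unless some $v\in T_1$ has fewer than $k$ neighbours in $T_2$. In that case, take the first $k$ vertices of $T_2\setminus N(v)$ in the ordering which (H2) gives for $v$. Each has at least $g$ earlier neighbours in $T$, and fewer than $2k$ of these lie in $T_2$. This proves~\eqref{eq:cut}.

Give each edge $\tau y$ of $\Gamma_j$ between survivors the weight
\[
w(\tau,y):=\frac{P(\tau,y)}{p_{\tau j}\,e_d^+(y)},
\]
which is both $\tOm(1/a)$ and $\tO(1/a)$. All other pairs have weight zero. For survivors $\tau$ and $y$ we have $\mathbb Ew(\tau,Y')=1$ and $\mathbb Ew(X',y)=e_{d'}^+(y)/e_d^+(y)$. By Lemma~\ref{lem:round}, whp all these sums are within $a^{-1/3}$ of their expectations. Only two elements of $T$ are not survivors. Together with~\eqref{eq:lowrank}, this shows that for all $A\subseteq X'$ and $B\subseteq Y'$ the sums $w(A,Y')$ and $w(X',B)$ are within $\tO(a^{3/4})$ of $|A|$ and $|B|$ respectively. Hence
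\begin{equation}\label{eq:balance}
|B|-|A|\ge w(X'\setminus A,B)-w(A,Y'\setminus B)-\tO(a^{3/4}).
\end{equation}
The failure probabilities above are smaller than any power of $1/a$, so these statements hold for all heavy hubs simultaneously.

Given the paths, form a loopless digraph on $[m]$ by joining $i$ to $i'$ if the last vertex of $Q_i$ and the first vertex of $Q_{i'}$ form an open pair. Put $\gamma:=g/(2m)$ and $\nu:=m^{-1/20}$. All in- and outdegrees are at least $g-1\ge\gamma m$, since the neighbourhoods along open edges are test sets. Consider $A\subseteq[m]$ with $\gamma m/16\le|A|\le(1-\gamma/16)m$, and let $B$ be the set of vertices with at least $\nu m$ inneighbours in $A$. Identify $A$ with a subset of $X'$ and $B$ with a subset of $Y'$.

There are at most $\nu m^2+m$ open edges between $A$ and $Y'\setminus B$. By (H4), $\Gamma_j$ has only $\tO(a^{2-1/20})$ edges between these sets. Since $\gamma m/16=2k$, we can apply~\eqref{eq:cut} with $T_1:=A\cup B$. It shows that there are $\tOm(a^2)$ edges between $X'\setminus A$ and $B$. All but $\tO(a)$ of them join survivors. Now~\eqref{eq:balance} gives
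\[
|B|-|A|\ge\tOm(a)-\tO(a^{1-1/20})\ge\nu m.
\]
By Theorem~\ref{thm:LP} our digraph has a Hamilton cycle, which proves the claim.
\end{proof}

Fix an outcome of the rounding which gives a family $\mathcal P$ as above and satisfies Claim~\ref{cl:hub}.

\medskip\noindent\textbf{Step 8.} \emph{Merging the cycles.}\smallskip

In each hub, pair the inputs on $\mathcal P$ with the outputs on $\mathcal P$ arbitrarily, using new virtual edges which belong to this hub. Together with $C_0$, this gives a family of disjoint cycles. Each of them contains an edge belonging to some hub, and $C_0$ contains an edge of every hub.

Now treat the hubs one at a time. Deleting the edges of the current hub breaks the cycles which contain them into paths from its outputs to its inputs. Join these paths into a single cycle by new virtual edges of this hub. For a light hub do this arbitrarily, and for a heavy hub use Claim~\ref{cl:hub}. At all times one cycle contains an edge of every hub, and this cycle contains all edges of the hubs already treated. So we end with a single cycle $C$.

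It remains to replace the virtual edges belonging to hubs by paths of $D$. Each task is used by at most one of these edges, and $C$ meets $R_2$ only in ports and spare vertices. Replace each edge of a heavy hub by the path given by (P).

Next consider the edges of the two light hubs of a centre $H$. Each of their ends is a port, a spare vertex or corresponds to a task. In the last case we use (P) to move this end to the arrival vertex of the task. This leaves disjoint pairs of vertices of $A_H\cup B_H$ to be joined. This set is $22L^{-10}$-sparse, so Lemma~\ref{lem:link} joins all the pairs through $S_H$.

All the new paths are disjoint, since distinct classes are disjoint and the arrival vertices are distinct. The resulting cycle satisfies~($*$). By Step~1, $D$ has a Hamilton path from $s$ to $t$, which proves Theorem~\ref{thm:main}.\qed

\end{document}
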